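\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[]{A one-sided normalizer in the $0$-Hecke monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W, I)$ be a finite Coxeter group. By a theorem of Berenstein--Kazhdan \cite{BK} and He \cite{He}, the elements $w_0^J w_0^I$, $J \subset I$, form a commutative submonoid of the $0$-Hecke monoid $(W, \ast)$. We show that they are exactly the solutions of $w \ast X \subset X \ast w$, where $X$ consists of $1$ and the simple reflections. This condition is visibly stable under products. The resulting proof treats all types at once and uses only textbook properties of the length function.
\end{abstract}
\maketitle

\subsection*{1.1} Let $W$ be a Coxeter group with simple reflections $s_i$ ($i \in I$) and length function $l$. Norton's $0$-Hecke algebra \cite{N} has a basis $\{T'_w; w \in W\}$ that is closed under multiplication, say $T'_x T'_y=T'_{x \ast y}$. Here $\ast$ is the associative operation on $W$ determined by the following rules.

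(a) If $l(x y)=l(x)+l(y)$, then $x \ast y=x y$. If $l(s_i w)<l(w)$, then $s_i \ast w=w$. If $l(w s_i)<l(w)$, then $w \ast s_i=w$.

For $J \subset I$, we write $W_J$ for the subgroup generated by $\{s_j; j \in J\}$ and, when $W_J$ is finite, $w_0^J$ for its longest element.

\subsection*{1.2} The purpose of this note is to give a short proof of the following result \cite[Theorem 1]{He}.

\begin{thm}
If $W$ is finite, then the elements $w_0^J w_0^I$, $J \subset I$, form a commutative submonoid of $(W, \ast)$. Equivalently, the formula $$T'_{w_0^{J_1} w_0^I} T'_{w_0^{J_2} w_0^I}=T'_{w_0^{J_1 \star_I J_2} w_0^I}$$ defines an operation $\star_I$ that makes the power set of $I$ a commutative monoid.
\end{thm}

\begin{rmk}
For Weyl groups, the theorem is due to Berenstein and Kazhdan \cite[Proposition 2.30]{BK}, who derived it from their theory of unipotent bicrystals. The proof of the general case in \cite{He} is a reduction to a list of products, which are then computed type by type, with computer assistance for the exceptional groups. The recent paper of Berenstein, Greenstein and Li \cite{BGL2} refers to the geometric argument of \cite{BK} for Weyl groups and offers another proof for the non-crystallographic groups. The argument below needs no geometry, classification, Bruhat order or induction on the rank.
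\end{rmk}

\subsection*{1.3} In this subsection and the next, $W$ is finite. Besides (a), we use three standard facts, for which see \cite[\S 2.3 and \S 2.4]{BB}.

(b) The element $w_0^J$ is an involution, and conjugation by it permutes $\{s_j; j \in J\}$. We have $l(w_0^J s_i)<l(w_0^J)$ if and only if $i \in J$.

(c) We have $l(w w_0^I)=l(w_0^I)-l(w)$ for all $w \in W$. If $l(w s_i)<l(w)$ for all $i \in I$, then $w=w_0^I$.

(d) If $l(s_j w)>l(w)$ for all $j \in J$, then $l(u w)=l(u)+l(w)$ for all $u \in W_J$.

\

Set $X=\{1\} \cup \{s_i; i \in I\}$. The proof rests on a single lemma.

\begin{lem}
Let $w \in W$. Then $w \ast X \subset X \ast w$ if and only if $w=w_0^J w_0^I$ for some $J \subset I$.
\end{lem}

Suppose that $w \ast X \subset X \ast w$. Set $J=\{j \in I; l(s_j w)>l(w)\}$ and $v=w_0^J w$. By (d) and (a), $v=w_0^J \ast w$. By (a) and (b), $w_0^J \ast s_j=w_0^J$ for $j \in J$, while $s_j \ast w=w$ for $j \notin J$. Hence $$v \ast X=w_0^J \ast w \ast X \subset w_0^J \ast X \ast w=\{v\}.$$ Thus $l(v s_i)<l(v)$ for all $i \in I$. By (c), $v=w_0^I$, that is, $w=w_0^J w_0^I$.

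Conversely, let $w=w_0^J w_0^I$ and $s \in X$. If $w \ast s=w$, then $w \ast s=1 \ast w \in X \ast w$. Otherwise $s$ is a simple reflection and $l(w s)>l(w)$. By (b), $w_0^I s=s_i w_0^I$ for some $i \in I$. Then $w s=w_0^J s_i w_0^I$, and (c) gives $l(w_0^J s_i)<l(w_0^J)$. By (b) again, $i \in J$ and $w_0^J s_i=s_j w_0^J$ for some $j \in J$. So $w s=s_j w$. As this element is longer than $w$, we get $w \ast s=s_j \ast w \in X \ast w$. \qed

\begin{rmk}
In terms of roots, the condition $w \ast X \subset X \ast w$ says that $w$ sends every simple root to a simple root or to a negative root. In that form, and for Weyl groups, the lemma is classical. It occurs in the study of Gelfand--Graev representations \cite[Lemma 89]{St} and of Bessel functions \cite{CPS}. What seems to be new is the observation that the condition can be written inside the monoid $(W, \ast)$, where it becomes multiplicative.
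\end{rmk}

\subsection*{1.4 Proof of Theorem 1} Let $P=\{w_0^J w_0^I; J \subset I\}$. Taking $J=I$, we see that $1 \in P$. If $x, y \in P$, then by Lemma 1, $$x \ast y \ast X \subset x \ast X \ast y \subset X \ast x \ast y,$$ and so $x \ast y \in P$, again by Lemma 1. Thus $P$ is a submonoid.

For commutativity we follow \cite[Proposition 2.30 (c)]{BK}, as does \cite{He}; the argument is a form of Gelfand's trick. Set $\theta(w)=w_0^I w^{-1} w_0^I$. By (b), $\theta$ is an anti-automorphism of the group $W$ that permutes the simple reflections, so it preserves length. Therefore (a) gives $\theta(w \ast s_i)=\theta(s_i) \ast \theta(w)$ for all $w$ and $i$. Since the $s_i$ generate $(W, \ast)$, the map $\theta$ is an anti-automorphism of this monoid as well. It fixes $P$ pointwise, because $\theta(w_0^J w_0^I)=w_0^I (w_0^I w_0^J) w_0^I=w_0^J w_0^I$. Hence for $x, y \in P$, $$x \ast y=\theta(x \ast y)=\theta(y) \ast \theta(x)=y \ast x.$$

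Finally, $w_0^J$ determines $J$ by (b). So $J \mapsto w_0^J w_0^I$ is a bijection from the power set of $I$ onto $P$, and $\star_I$ is obtained by transporting $\ast$ along it. \qed

\subsection*{1.5} The values of $\star_I$ in each type are listed in \cite[1.6]{He}. We neither use nor rederive them. We close instead by noting that Lemma 1 also yields a theorem of Berenstein, Greenstein and Li \cite[Theorem 1.1]{BGL1} on what they call light homomorphisms.

\begin{cor}
Let $(W, I)$ and $(W', I')$ be Coxeter groups, and let $\phi: (W, \ast) \to (W', \ast)$ be a homomorphism of monoids that sends each simple reflection to a simple reflection or to $1$. Let $J \subset K \subset I$ with $W_K$ finite. Then $\phi(w_0^J w_0^K)=w_0^{J'} w_0^{K'}$ for some $J' \subset K' \subset I'$ with $W'_{K'}$ finite.
\end{cor}

Replacing $W$ by $W_K$, we may assume that $K=I$. The image of $\phi$ is then a finite submonoid generated by simple reflections, so it equals $W'_{K'}$ for some $K' \subset I'$. The set $\phi(X)$ consists of $1$ and the simple reflections of $W'_{K'}$. For $w=w_0^J w_0^I$, Lemma 1 gives $w \ast X \subset X \ast w$, whence $\phi(w) \ast \phi(X) \subset \phi(X) \ast \phi(w)$. Now apply Lemma 1 to $W'_{K'}$. \qed

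\end{document}
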